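\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{dfn}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Multifractal analysis on homogeneous groups]{Multifractal analysis of functions\\ on homogeneous groups and on their subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the multifractal spectrum of generic functions in a Besov space on any homogeneous group, both in the sense of Baire and in the sense of prevalence. This settles a problem left open by Seuret and Vigneron. We then restrict the functions to almost every left translate of an arbitrary Borel set $K$. We bound the spectrum of every function by a profile of $K$ that involves both its Hausdorff and its packing dimension, and we prove that generic functions attain this bound for all exponents at once. The resulting spectrum need not be affine, even on the real line. The same formulas hold for traces on uniformly perfect sets.
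\end{abstract}

\maketitle

\section{Introduction}

This article describes how the singularities of a Besov function are distributed over a homogeneous group and over its subsets. On $\R^n$, Jaffard \cite{J} proved that a Baire typical function of $B^s_{p,q}$, $s>n/p$, has the affine multifractal spectrum $p(h-s)+n$. Fraysse and Jaffard \cite{FJ} proved the same for a prevalent function. Seuret and Vigneron \cite[Theorems 4 and 5]{SV} extended the Baire statement to the Heisenberg group and to Carnot groups. Their proof relies on horizontal derivatives and on wavelets, and they left the case of homogeneous groups open \cite[\S7.7]{SV}. We solve this problem, and we obtain the solution as the case $K=G$ of a formula that holds for every Borel subset $K$ of the group $G$.

\smallskip

We first fix the setting \cite{FS}. A homogeneous group is a simply connected nilpotent Lie group $G$, identified with a Euclidean space by exponential coordinates, for which the dilations
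$$r\circ x=(r^{v_1}x_1,r^{v_2}x_2,\dots),\qquad r>0,$$
are automorphisms. The weights $v_i$ are real numbers, normalized so that $v_i\ge1$, and $Q=\sum v_i$. The identity is $0$ and $x^{-1}=-x$. Lebesgue measure $\ell$ is invariant on both sides. By \cite{HS} there is a continuous, symmetric and subadditive norm with $|r\circ x|=r|x|$. We use the left-invariant distance $\delta(x,y)=|x^{-1}y|$ and its open balls $B(x,r)$, whose volume is a constant times $r^Q$. Any other homogeneous gauge gives the same exponents and the same Hausdorff and packing dimensions $\dim_H$, $\dim_P$. We set $\dim_H\emptyset=-\infty$.

Throughout, $s>0$, $1\le p<\infty$, $1\le q,u\le\infty$, and
\begin{equation}\label{hyp}
s>\frac Qp-\frac Qu,\qquad\text{or}\qquad s=\frac Qp-\frac Qu\ \text{ and }\ q=1 .
\end{equation}
The letter $X$ stands for either of the Besov spaces $\dot B^s_{p,q}(G)$ and $L^p(G)\cap\dot B^s_{p,q}(G)$, recalled in \S\ref{ssbesov}. We write $\|f\|_{u,B}$ for the $L^u$ norm with respect to the normalized measure on a ball $B$.

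\begin{dfn}
The pointwise exponent $h_f(x)$ of $f\in L^u_{\rm loc}(G)$ is the supremum of the $h\in\R$ such that $\|f-P\|_{u,B(x,r)}=O(r^h)$ as $r\to0$, for some polynomial $P$. We set
$$E_f(h)=\{x:h_f(x)=h\},\qquad E^\le_f(h)=\{x:h_f(x)\le h\}.$$
\end{dfn}

For $u=\infty$ this is the H\"older exponent of \cite{SV}. For $u<\infty$ it is the exponent of Calder\'on and Zygmund \cite{CZ}, which makes sense for unbounded functions and allows every $s>0$.

We call a property \emph{generic} when it holds on a prevalent $G_\delta$ subset of $X$. Such a set is dense, so a generic property is both Baire typical and prevalent (see \S\ref{ssbesov}).

\medskip

Our first result concerns the whole group.

\begin{thm}\label{thgroup}
Let $G$ be any homogeneous group.
\begin{enumerate}
\item For every $f\in X$, one has $h_f\ge s-Q/p$ everywhere, and $\dim_HE_f^\le(h)\le p(h-s)+Q$ for all $h$.
\item For generic $f\in X$, one has $\dim_HE_f(h)=p(h-s)+Q$ for all $h\in[s-Q/p,s]$, and $E_f(h)$ is empty for every other $h$.
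\end{enumerate}
\end{thm}

The result of \cite{SV} is the case where $G$ is a Carnot group, $u=\infty$, $s>Q/p$, and genericity is taken in the sense of Baire only. On $\R^n$, the critical spaces were studied in \cite{JM} and the case $u<\infty$ in \cite{F}.

On a fixed subset, the generic spectrum is the same line, cut off at the dimension of the subset.

\begin{thm}\label{thfixed}
Let $K\subset G$ be nonempty and $\sigma$-compact, and let $d=\dim_HK$. A generic $f\in X$ has the following properties for all $h$, where $t=p(h-s)+Q$.
\begin{enumerate}
\item If $t\notin[0,d]$, then $E_f(h)\cap K=\emptyset$.
\item If $0\le t<d$, or if $t=d$ and $\cH^d(K)>0$, then $\dim_H(E_f(h)\cap K)=t$.
\end{enumerate}
\end{thm}

The picture changes when the function is given first and the set is then placed at random. The answer now depends on the scales at which $K$ is large, and we measure this as follows. For a measure $\mu$ and $t\ge0$, let
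$$M^t_r\mu(x)=\sup_{0<\rho\le r}\rho^{-t}\mu(B(x,\rho)).$$

\begin{dfn}
Let $K\subset G$ be a nonempty Borel set. A pair $(t,\gamma)\in[0,\infty)^2$ is admissible for $K$ if some Borel probability measure $\mu$ with $\mu(K)=1$ satisfies
\begin{equation}\label{adm}
\limsup_{r\to0}\frac{\log M_r^t\mu(x)}{\log r}\ge\gamma\qquad\text{for $\mu$-almost every }x.
\end{equation}
The profile of $K$ is $D_K(\gamma)=\sup\{t:(t,\gamma)\text{ is admissible}\}$, with $\sup\emptyset=-\infty$.
\end{dfn}

Here is our main theorem. ``Almost every $g$'' refers to $\ell$.

\begin{thm}\label{thmain}
Let $K\subset G$ be any nonempty Borel set.
\begin{enumerate}
\item For every $f\in X$ and almost every $g\in G$,
$$\forall h\le s,\qquad\dim_H\big(E^\le_f(h)\cap gK\big)\le D_K\big(p(s-h)\big).$$
\item For generic $f\in X$ and almost every $g\in G$,
$$\forall h\le s,\qquad\dim_H\big(E_f(h)\cap gK\big)=D_K\big(p(s-h)\big).$$
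\end{enumerate}
\end{thm}

The null set of exceptional $g$ does not depend on $h$. The next statement describes the spectra obtained in this way.

\begin{thm}\label{thprofile}\leavevmode
\begin{enumerate}
\item One has $D_K(0)=\dim_HK$. On $[0,\dim_PK)$ the profile is nonnegative, nonincreasing and $1$-Lipschitz, and
\begin{equation}\label{bounds}
\dim_HK-\gamma\le D_K(\gamma)\le\dim_PK-\gamma .
\end{equation}
It equals $-\infty$ for $\gamma>\dim_PK$. At $\gamma=\dim_PK$ it equals $0$ or $-\infty$, and it equals $0$ if $\cH^\gamma(K)>0$.
\item Conversely, let $G=\R$ and $0<b\le1$. Every nonincreasing $1$-Lipschitz function on $[0,b]$ that vanishes at $b$, extended by $-\infty$, is the profile of a compact set.
\end{enumerate}
\end{thm}

Thus the exponents that a generic function takes on $gK$ fill an interval with endpoints $s-(\dim_PK)/p$ and $s$, while the spectrum culminates at the height $\dim_HK$. The spectrum is affine when the two dimensions agree. Otherwise it can be strictly concave, strictly convex, or constant on some intervals.

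Finally, one may ask for the regularity of the restricted function itself. For $f$ continuous and $x\in S\subset G$, let $h_{f|S}(x)$ be the supremum of the $h$ such that $\sup_{S\cap B(x,r)}|f-P|=O(r^h)$ for some polynomial $P$. A set $K$ is \emph{uniformly perfect} if there is $c\in(0,1)$ such that, for all $x\in K$ and $0<r\le c$, some $y\in K$ satisfies $cr\le\delta(x,y)\le r$. Every connected set with more than one point has this property.

\begin{thm}\label{thtrace}
Assume that
\begin{equation}\tag{T}
u=\infty\quad\text{and}\quad K\text{ is uniformly perfect.}
\end{equation}
Then Theorem \ref{thfixed} remains true with $h_{f|K}$ in place of $h_f$, and Theorem \ref{thmain} remains true with $h_{f|gK}$ in place of $h_f$. Moreover, $h_{f|gK}\le s$ on $gK$ for generic $f$ and almost every $g$.
\end{thm}

In \S\ref{ssheis} we apply this to the affine lines and planes of the Heisenberg group, to which the introduction of \cite{SV} draws attention.

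\smallskip

The closest precedent for Theorems \ref{thmain} and \ref{thtrace} is due to Aubry, Maman and Seuret \cite{AMS}. They found the prevalent spectrum of the traces on almost every translate of a $d$-dimensional linear subspace of $\R^n$. In that setting they also cover $\min(p,q)<1$ and $d/p<s\le n/p$, which Theorem \ref{thtrace} does not in general. Baire versions appear in Maman's thesis, as reported by Rible and Seuret \cite{RS}, who treat affine traces in a Gibbs environment. The two bounds in \eqref{bounds} are those known for the intersection of a fixed set with a limsup random fractal or a random covering set \cite{KPX,JJ}. The profile gives the exact value between them in our problem, and to our knowledge Theorem \ref{thmain} is new even for $G=\R$. Other scales of dimensions linking $\dim_H$ and $\dim_P$ have recently been proposed \cite{An,L}; we do not compare them with $D_K$. Theorem \ref{thfixed} uses the method of increasing families of subsets of Bayart and Heurteaux \cite{BH}, who obtained abstract Baire results by that method.

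\smallskip

Section \ref{secdef} collects the tools. In Section \ref{secosc} we replace wavelet coefficients by local polynomial approximation. Section \ref{secupper} contains the upper bounds. In Section \ref{secgeneric} we construct generic sets and finish the proofs of Theorems \ref{thgroup} and \ref{thfixed}. Section \ref{sectranslate} completes Theorems \ref{thmain} and \ref{thtrace}. Section \ref{secex} gives examples and open problems.

\section{Definitions and known results}\label{secdef}

\subsection{Polynomials and Taylor formula}

The homogeneous degree of $y^\alpha$ is $[\alpha]=\sum v_i\alpha_i\ge|\alpha|$, and $|y^\alpha|\le C|y|^{[\alpha]}$. Fix an integer $N>s+1$ and let $\cP$ be the span of the monomials with $[\alpha]\le N$. This space is invariant under dilations and left translations \cite[Chapter 1]{FS}. On polynomials of bounded degree, equivalence of norms and a dilation give
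\begin{equation}\label{polnorm}
\Big\|\sum c_\alpha y^\alpha\Big\|_{u,B(0,r)}\asymp\sum|c_\alpha|r^{[\alpha]}\qquad(1\le u\le\infty,\ r>0).
\end{equation}

Let $B_{\rm e}$ be a Euclidean ball centered at $0$ that contains $\{|y|\le1\}$. For $F$ smooth and $i\in\Z$, set
$$S_iF(x)=\max_{|\alpha|\le N}\ \sup_{y\in B_{\rm e}}\big|\partial_y^\alpha\big[F(x(2^{-i}\circ y))\big]\big| .$$
Note that $|F(xy)|\le S_iF(x)$ when $|y|\le2^{-i}$. The following estimate, which uses no horizontal derivative, is the only Taylor formula that we need.

\begin{lemma}\label{taylor}
For all $F,x,i$ there is $P\in\cP$ such that
$$\forall y\in G,\qquad|F(xy)-P(y)|\le C(2^i|y|)^N\big(S_iF(x)+|F(xy)|\big).$$
\end{lemma}

\begin{proof}
By dilation we may take $i=0$. Take the Euclidean Taylor polynomial of order $N-1$ of $y\mapsto F(xy)$ at $0$, and delete the monomials with $[\alpha]>N$. For $|y|\le1$, the remainder and the deleted terms are at most $C|y|^NS_0F(x)$. For $|y|\ge1$, the remaining polynomial is itself at most $C|y|^NS_0F(x)$.
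\end{proof}

\subsection{A dyadic tree}

In place of a lattice we use nested nets, as in \cite{KRS}. Choose $Z_1\subset Z_2\subset\cdots$, where $Z_j$ is a maximal subset of $G$ with mutual distances at least $2^{-j}$. By comparing volumes, a ball of radius $R2^{-j}$, $R\ge1$, contains at most $CR^Q$ points of $Z_j$. Give each point of $Z_{j+1}$ a parent in $Z_j$ at distance less than $2^{-j}$.

Let $\Sigma$ be the space of sequences $\omega=(\omega_j)_{j\ge1}$ in which $\omega_j\in Z_j$ is the parent of $\omega_{j+1}$. The \emph{cylinders} of generation $j$ are the compact open sets $I_{j,z}=\{\omega:\omega_j=z\}$. They form a partition $\cD_j$. A cylinder always carries its label $(j,z)$, and we write $|I_{j,z}|=2^{-j}$ and $I_j(\omega)=I_{j,\omega_j}$. The map $\pi\omega=\lim\omega_j$ satisfies
$$\delta(\pi\omega,\omega_j)<2^{1-j}.$$
It is continuous and proper, and its range contains every $Z_j$, so it is onto. Taking the first preimage in a lexicographic order gives a Borel map $\sigma:G\to\Sigma$ with $\pi\sigma(x)=x$.

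For $t>0$ and $A\subset\Sigma$, let $c_t(A)$ be the infimum of $\sum|I|^t$ over the covers of $A$ by cylinders. A subset of $G$ of diameter at most $2^{-j}$ meets boundedly many of the sets $\pi I$, $I\in\cD_j$. Hence
\begin{equation}\label{content}
c_t(A)=0\iff\cH^t(\pi A)=0 .
\end{equation}
Call a measure $m$ on $\Sigma$ \emph{$t$-Frostman} if $m(I)\le|I|^t$ for every cylinder. By the max-flow min-cut theorem \cite[Chapter 3]{LP}, if $L$ is compact, then $c_t(L)$ is the largest mass of a $t$-Frostman measure carried by $L$.

\subsection{Hausdorff and packing dimensions}

We use two classical facts about a Borel set $K\subset G$.
\begin{enumerate}
\item[(D1)] $\cH^t(K)>0$ if and only if $K$ carries a probability measure with $\mu(B(x,r))\le Cr^t$ for all balls \cite{H}.
\item[(D2)] $\dim_PK$ is the supremum of the $\gamma$ for which $K$ carries a probability measure with $\limsup_{r\to0}\log\mu(B(x,r))/\log r\ge\gamma$ almost everywhere \cite{C,JP}.
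\end{enumerate}

\subsection{Besov spaces and prevalence}\label{ssbesov}

Write $\phi_i(x)=2^{iQ}\phi(2^i\circ x)$. By \cite{HRRV}, there is a Schwartz function $\phi$, all of whose moments vanish, such that $f=\sum_{i\in\Z}f*\phi_i*\phi_i$ for every tempered distribution $f$ modulo polynomials. The Banach space $\dot B^s_{p,q}(G)$ consists of the classes $f$ for which
$$\|f\|_{\dot B^s_{p,q}}=\big\|\big(2^{is}\|f*\phi_i\|_p\big)_{i\in\Z}\big\|_{\ell^q}<\infty .$$
It does not depend on $\phi$, and on a Carnot group it is the space of F\"uhr and Mayeli used in \cite{SV}; see \cite{HRRV}. Adding a polynomial to a function does not change its exponents.

A Borel set $A\subset X$ is \emph{prevalent} if some compactly supported Borel probability measure on $X$ gives full mass to every translate of $A$. Prevalent sets are dense, and a countable intersection of prevalent sets is prevalent \cite{HSY}. Separability is not required. Consequently, countably many generic properties hold together generically.

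\section{Pointwise regularity with local oscillations}\label{secosc}

Define $\osc_rf(x)=\inf_{P\in\cP}\|f-P\|_{u,B(x,r)}$. This is a seminorm in $f$, and
\begin{equation}\label{mono}
B(x,r)\subset B(x',r')\quad\Longrightarrow\quad\osc_rf(x)\le(r'/r)^Q\osc_{r'}f(x').
\end{equation}
We relate it first to the exponent, then to the Besov norm.

\subsection{Exponents derived from oscillations}

The argument goes back to Campanato \cite{Ca}.

\begin{lemma}\label{campanato}
Let $h\le N$. If $h_f(x)>h$, then $\osc_rf(x)=O(r^h)$. If $\osc_{2^{-j}}f(x)=O(2^{-jh})$, then $h_f(x)\ge h$.
\end{lemma}

\begin{proof}
By left translation, take $x=0$. For the first claim, deleting the monomials with $[\alpha]>N$ from a polynomial changes it by $O(r^N)$ on $B(0,r)$.

For the second, take $h'<h$ different from every $[\alpha]$. Choose $P_j=\sum c_{j,\alpha}y^\alpha\in\cP$ with $\|f-P_j\|_{u,B(0,2^{-j})}\le C2^{-jh'}$. By \eqref{polnorm}, $|c_{j+1,\alpha}-c_{j,\alpha}|\le C2^{j([\alpha]-h')}$. If $[\alpha]<h'$, then $c_{j,\alpha}$ has a limit $c_\alpha$. If $[\alpha]>h'$, put $c_\alpha=0$. In both cases $|c_{j,\alpha}-c_\alpha|\le C2^{j([\alpha]-h')}$. So $P=\sum c_\alpha y^\alpha$ satisfies $\|f-P\|_{u,B(0,2^{-j})}\le C2^{-jh'}$, and $h_f(0)\ge h'$.
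\end{proof}

\subsection{Upper bound for the oscillations}

\begin{prop}\label{analysis}
Every element of $X$ has a representative $f\in L^u_{\rm loc}$ with $\|f\|_{1,B(0,R)}=O(R^N)$ as $R\to\infty$. It is unique modulo $\cP$, and can be taken continuous if $u=\infty$. For all $r>0$ and $x\in G$,
$$\|\osc_rf\|_p\le Cr^s\|f\|_X,\qquad\osc_rf(x)\le Cr^{s-Q/p}\|f\|_X .$$
\end{prop}

\begin{proof}
Let $f_i=f*\phi_i*\phi_i$ and $\ep_i=2^{is}\|f*\phi_i\|_p$. Differentiating under the integral gives $S_if_i\le|f*\phi_i|*(S_0\phi)_i$. The function $S_0\phi$ decreases rapidly, because the group law is polynomial. Hence
$$\|S_if_i\|_p\le C2^{-is}\ep_i,\qquad\|S_if_i\|_\infty\le C2^{i(Q/p-s)}\ep_i .$$
Lemma \ref{taylor} at $x=0$ gives $P_i\in\cP$ with $|f_i(y)-P_i(y)|\le C2^{i(N+Q/p-s)}\ep_i|y|^N$. The representative is
$$\sum_{i<0}(f_i-P_i)+\sum_{i\ge0}f_i .$$
The first series converges locally uniformly and is dominated by $C|y|^N$. The second converges absolutely in $L^p$, and also uniformly if $u=\infty$, by \eqref{hyp}. So both converge as tempered distributions. Uniqueness modulo $\cP$ follows from \eqref{polnorm}.

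If $2^ir\le1$, Lemma \ref{taylor} gives $\osc_rf_i(x)\le C(2^ir)^NS_if_i(x)$.

If $2^ir>1$, put $A_i(x)=\|S_if_i\|_{p,B(x,2r)}$, so that $\|A_i\|_p=\|S_if_i\|_p$. Since $|f_i(y)|\le S_if_i(y')$ for all $y'\in B(y,2^{-i})$, we have
$$\|f_i\|_{p,B(x,r)}\le CA_i(x),\qquad\|f_i\|_{\infty,B(x,r)}\le C(2^ir)^{Q/p}A_i(x).$$
H\"older's inequality yields $\|f_i\|_{u,B(x,r)}\le C(2^ir)^\eta A_i(x)$ with $\eta=\max(0,Q/p-Q/u)$. Summing over $i$ and using \eqref{hyp},
$$\|\osc_rf\|_p\le Cr^s\Big(\sum_{2^ir\le1}(2^ir)^{N-s}\ep_i+\sum_{2^ir>1}(2^ir)^{\eta-s}\ep_i\Big)\le Cr^s\|f\|_X .$$
By \eqref{mono}, $\osc_rf(x)\le2^Q\osc_{2r}f(x')$ for $x'\in B(x,r)$. Averaging over $x'$ gives the pointwise bound, and hence $f\in L^u_{\rm loc}$.
\end{proof}

We always use this representative. A function in $L^p$ is its own representative. The map $x\mapsto\osc_rf(x)$ is an infimum of continuous functions, hence Borel. By Lemma \ref{campanato}, $E^\le_f(h)$ is a Borel set for $h<N$.

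\subsection{Sums of bumps}

Fix a smooth $\psi$ equal to $1$ on $B(0,2)$ and to $0$ outside $B(0,3)$. Put $\psi_{k,z}(y)=\psi(2^k\circ(z^{-1}y))$.

\begin{lemma}\label{synthesis}
Every finite sum $F=\sum_{z\in Z_k}b_z\psi_{k,z}$ satisfies $\|F\|_X\le C2^{k(s-Q/p)}\|b\|_{\ell^p}$.
\end{lemma}

\begin{proof}
We have $S_k\psi_{k,z}\le C\one_{B(z,C2^{-k})}$, and these balls have bounded overlap. So $\|F\|_p\le\|S_kF\|_p\le C2^{-kQ/p}\|b\|_{\ell^p}$. For $i\le k$ we use $\|F*\phi_i\|_p\le C\|F\|_p$. For $i>k$, the vanishing moments and Lemma \ref{taylor} give
$$|F*\phi_i(x)|\le C\int(2^k|y|)^N\big(S_kF(x)+|F(xy^{-1})|\big)|\phi_i(y)|\,dy ,$$
so that $\|F*\phi_i\|_p\le C2^{(k-i)N}\|S_kF\|_p$. Multiply by $2^{is}$ and sum, using $0<s<N$.
\end{proof}

\section{Upper bounds for the multifractal spectrum}\label{secupper}

\subsection{The whole group: Theorem \ref{thgroup}(1)}

For $f\in X$ and $\gamma>0$, let
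$$Y_j(\gamma)=\big\{x:\osc_{2^{-j}}f(x)>2^{-j(s-\gamma/p)}\big\},$$
and let $V_j(\gamma)$ be its open neighborhood of radius $5\cdot2^{-j}$. By \eqref{mono}, $\osc_{6\cdot2^{-j}}f\ge6^{-Q}2^{-j(s-\gamma/p)}$ on $V_j(\gamma)$. Proposition \ref{analysis} and Chebyshev's inequality give
\begin{equation}\label{volume}
\ell(V_j(\gamma))\le C2^{-j\gamma}.
\end{equation}
By Lemma \ref{campanato},
\begin{equation}\label{often}
h_f(x)<s-\gamma/p\quad\Longrightarrow\quad x\in Y_j(\gamma)\text{ for infinitely many }j.
\end{equation}

If $z\in Z_j$ and $B(z,2^{-j})$ meets $Y_j(\gamma)$, then $B(z,2^{-j-1})\subset V_j(\gamma)$. These smaller balls are disjoint, so $Y_j(\gamma)$ is covered by at most $C2^{j(Q-\gamma)}$ balls of radius $2^{-j}$. Therefore $\{h_f<s-\gamma/p\}$ is empty if $\gamma>Q$, and has dimension at most $Q-\gamma$ otherwise. For $h<s$, let $\gamma$ increase to $p(s-h)$. For $h\ge s$ the bound follows from $\dim_HG=Q$. \qed

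\subsection{The profile: Theorem \ref{thprofile}(1)}

Let $\mu$ satisfy \eqref{adm}. Then $M_1^t\mu<\infty$ almost everywhere. Restrict $\mu$ to a compact subset of $K$ of positive measure on which $M_1^t\mu$ is bounded, and normalize. This preserves \eqref{adm}, so we may always assume that
\begin{equation}\label{frost}
\operatorname{supp}\mu\text{ is a compact subset of }K,\qquad\mu(B(x,r))\le Cr^t\text{ for all balls.}
\end{equation}
By (D1), (D2) and the inequality $\mu(B(x,r))\le r^tM_r^t\mu(x)$, every admissible pair satisfies
\begin{equation}\label{necessary}
t\le\dim_HK,\qquad t+\gamma\le\dim_PK\le Q .
\end{equation}
Conversely, $(t,0)$ is admissible when $\cH^t(K)>0$, by (D1), and $(0,\gamma)$ is admissible when $\gamma<\dim_PK$, by (D2). Admissibility is preserved when $\gamma$ decreases. Finally, $M_r^{t-\ep}\mu\le r^\ep M_r^t\mu$ shows that
\begin{equation}\label{slide}
(t,\gamma)\text{ admissible},\quad0\le\ep\le t\quad\Longrightarrow\quad(t-\ep,\gamma+\ep)\text{ admissible.}
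\end{equation}
All the assertions follow from these facts. \qed

\subsection{Almost every translate: Theorem \ref{thmain}(1)}

\begin{lemma}\label{average}
Let $f\in X$, $\gamma>0$, $t\ge0$ and $E=E_f^\le(s-\gamma/p)$. If the set of $g$ with $\cH^t(E\cap gK)>0$ is not null, then $(t,\gamma)$ is admissible for $K$.
\end{lemma}

\begin{proof}
For an integer $C_0$, consider the pairs $(g,\nu)$, where $\nu$ is a probability measure on $G$, such that $\nu(K\cap g^{-1}E)=1$ and $\nu(B(x,r))\le C_0r^t$ for all balls. They form a Borel set \cite[17.25]{K}. By (D1), its projection on $G$ is not null for some $C_0$. The Jankov--von Neumann theorem \cite[18.1]{K} states that a Borel set in a product of Polish spaces has a universally measurable section over its projection. We obtain a set $A$ with $0<\ell(A)<\infty$ and a measurable family of such pairs $(g,\mu_g)$, $g\in A$. We show that
$$\mu=\frac1{\ell(A)}\int_A\mu_g\,dg$$
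satisfies \eqref{adm}. It suffices to prove that, for $0<\beta<\gamma$ and $j_0\ge1$, the Borel set
$$L=\{x:M^t_{2^{-j}}\mu(x)>2^{-j\beta}\text{ for all }j\ge j_0\}$$
is $\mu$-null.

Fix $\gamma'\in(\beta,\gamma)$ and $j\ge j_0$. The $5r$-covering theorem gives disjoint balls $B(x_i,\rho_i)$ with
$$\rho_i\le2^{-j},\qquad\mu(B(x_i,\rho_i))>2^{-j\beta}\rho_i^t,\qquad L\subset\bigcup_iB(x_i,5\rho_i).$$
In particular $\sum\rho_i^t\le2^{j\beta}$. If $B(x_i,5\rho_i)$ meets $g^{-1}Y_j(\gamma')$, then $gx_i\in V_j(\gamma')$. By the right invariance of $\ell$ and \eqref{volume},
$$\int_A\mu_g\big(L\cap g^{-1}Y_j(\gamma')\big)\,dg\le\sum_iC_0(5\rho_i)^t\,\ell(V_j(\gamma'))\le C2^{-j(\gamma'-\beta)}.$$
This is summable in $j$. By \eqref{often} and the Borel--Cantelli lemma, $\mu_g(L\cap g^{-1}E)=0$ for almost every $g\in A$. Since $\mu_g$ is carried by $g^{-1}E$, we get $\mu(L)=0$.
\end{proof}

Apply the lemma to the rational $t\ge0$ with $t>D_K(\gamma)$. This proves the inequality of Theorem \ref{thmain}(1) for one value of $\gamma=p(s-h)>0$ and almost every $g$. Note that $t=0$ gives emptiness when $D_K(\gamma)=-\infty$. For $\gamma=0$ the inequality is trivial. So, outside one null set, it holds for all rational $\gamma\ge0$ and for $\gamma=\dim_PK$. For any other $\gamma$, approach it from below by rationals: the sets $E_f^\le(s-\gamma/p)$ decrease with $\gamma$, and Theorem \ref{thprofile}(1) applies. \qed

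\section{Generic functions on a fixed set}\label{secgeneric}

All our generic sets come from Proposition \ref{saturation} below. We combine it with an increasing family of subsets in \S\ref{ssfamily}, and with a random selection of cylinders in Section \ref{sectranslate}.

\subsection{The prevalent $G_\delta$ set}

Write $H(t)=s-(Q-t)/p$.

\begin{prop}\label{saturation}
For each $j$, let $w_j:Z_j\to[0,1]$ vanish outside $B(0,j)$ and satisfy $\sum_zw_j(z)\le1$. Let $J_n$ be nonempty finite sets of integers with $\min J_n\to\infty$. For generic $f\in X$ there is an infinite set $\cN\subset\mathbb N$ with the following property. Whenever $\omega\in\Sigma$ and $0\le t\le Q+1$ satisfy
\begin{equation}\label{weight}
\liminf_{j\to\infty,\ j\in\bigcup_{n\in\cN}J_n}\ \frac{-\log_2w_j(\omega_j)}{j}\le t,
\end{equation}
one has $h_f(\pi\omega)\le H(t)$.

Under {\rm(T)}, the same statement holds with the following conclusion: for $g=0$ and for almost every $g$, all such $\omega$ with $\pi\omega\in gK$ satisfy $h_{f|gK}(\pi\omega)\le H(t)$.
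\end{prop}

As in \cite{FJ,AMS}, we perturb $f$ by many independent terms near each point. We need room for them.

\begin{lemma}\label{points}
Let $K$ be uniformly perfect with constant $c$, and let $x\in K$, $0<r\le c$, $l\ge0$. There are $2^l$ points of $K$ within distance $2r$ of $x$, with mutual distances at least $(c/8)^lr$.
\end{lemma}

\begin{proof}
The case $l=0$ is clear. Take $y\in K$ with $cr\le\delta(x,y)\le r$, and apply the case $l-1$ at $x$ and at $y$ with $cr/8$ in place of $r$. The two families lie within $2r$ of $x$, and are at least $cr/2$ apart.
\end{proof}

\begin{proof}[Proof of Proposition \ref{saturation}]
We prove both statements together. Let $B_{j,z}=B(z,2^{2-j})$. For the first statement, put $K_g=G$ and $\Omega_{j,z,g}(f)=\osc_{2^{2-j}}f(z)$. For the second, put $K_g=gK$ and
$$\Omega_{j,z,g}(f)=\inf_{P\in\cP}\ \sup_{gK\cap B_{j,z}}|f-P|,$$
a supremum over the empty set being $0$. In both cases the sets $K_g$ are uniformly perfect with a common constant. By Proposition \ref{analysis}, $\Omega_{j,z,g}$ is a continuous seminorm on $X$. It is Borel in $g$, as one sees by using countable dense subsets of $\cP$ and $K$.

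\smallskip\noindent\emph{Step 1: the $G_\delta$ set.}
Say that $(f,g)$ \emph{fails at $j$} if some $z\in Z_j$ satisfies $w_j(z)>0$, $K_g\cap B(z,2^{1-j})\ne\emptyset$ and
\begin{equation}\label{fail}
\Omega_{j,z,g}(f)\le2^{-j^{2/3}}\,2^{-j(s-Q/p)}\,w_j(z)^{1/p}.
\end{equation}
This condition is closed in $f$. Let $\lambda$ be the average of the Dirac mass at $0$ and of a probability measure equivalent to $\ell$. By Fatou's lemma,
$$\mathcal U_j=\big\{f\in X:\lambda\{g:(f,g)\text{ fails at }j\}<2^{-j}\big\}$$
is open. Hence $\mathcal R=\bigcap_{n_0}\bigcup_{n\ge n_0}\bigcap_{j\in J_n}\mathcal U_j$ is a $G_\delta$ set.

Let $f\in\mathcal R$, and let $\cN$ be the set of $n$ with $f\in\bigcap_{j\in J_n}\mathcal U_j$. For $\lambda$-almost every $g$, the pair $(f,g)$ fails at only finitely many $j\in\bigcup_{n\in\cN}J_n$. Fix such a $g$, and let $\omega$ satisfy \eqref{weight}, with $x=\pi\omega\in K_g$. Then $x\in B(\omega_j,2^{1-j})$ and $B_{j,\omega_j}\subset B(x,6\cdot2^{-j})$. Note that $H(t)<N$. If the exponent at $x$ exceeded some $h\in(H(t),N)$, we would have $\Omega_{j,\omega_j,g}(f)=O(2^{-jh})$, as in the first part of Lemma \ref{campanato}. By \eqref{weight}, inequality \eqref{fail} would then hold for infinitely many $j\in\bigcup_{n\in\cN}J_n$, a contradiction. It remains to show that $\mathcal R$ is prevalent.

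\smallskip\noindent\emph{Step 2: a random function.}
Let $k=k(j)=j+\lceil\sqrt j\rceil$. For $z'\in Z_k$, let $W_j(z')$ be the sum of the $w_j(z)$ over the $z\in Z_j$ with $z'\in B_{j,z}$. Then $\sum_{z'}W_j(z')\le C2^{(k-j)Q}$. With independent uniform signs $\xi_{j,z'}$, set
$$F=\sum_{j\ge1}j^{-2}\,2^{jQ/p-ks}\sum_{z'\in Z_k}\xi_{j,z'}\,W_j(z')^{1/p}\,\psi_{k,z'} .$$
The inner sums are finite, and by Lemma \ref{synthesis} the $j$th term has norm at most $Cj^{-2}$. So $F$ is a continuous function of the signs, and its law has compact support in $X$.

\smallskip\noindent\emph{Step 3: failure is unlikely.}
Fix $f\in X$, $g\in G$, and $z\in Z_j$ such that $w_j(z)>0$ and $K_g\cap B(z,2^{1-j})$ contains a point $x$. Let $M_0=\dim\cP+1$. For large $j$, Lemma \ref{points} gives $M_0j^2$ points $y_l\in K_g$ within $2^{-j}$ of $x$, with mutual distances at least $j^{-C}2^{-j}\ge6\cdot2^{-k}$. Here and below, ``large'' does not depend on $f$, $g$ or $z$. The balls $B(y_l,2^{-k})$ lie in $B_{j,z}$. Choose $z_l\in Z_k\cap B(y_l,2^{-k})$. Then $W_j(z_l)\ge w_j(z)$, and $\psi_{k,z_l}$ equals $1$ on $B(y_l,2^{-k})$ and $0$ on the other balls.

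Let $\Lambda_l$ be the mean over $B(y_l,2^{-k})$ for the first statement, and the evaluation at $y_l$ for the second. Split the indices into $j^2$ groups of size $M_0$. Since $M_0>\dim\cP$, each group yields a combination $\Lambda=\sum b_l\Lambda_l$ with $\max|b_l|=1$ that vanishes on $\cP$. It satisfies
$$|\Lambda(f+F)|\le C2^{(k-j)Q}\,\Omega_{j,z,g}(f+F).$$
In each group, mark one index $l$ with $|b_l|=1$. Condition on all the signs except the $j^2$ marked signs $\xi_{j,z_l}$. For each group, $\Lambda(f+F)$ then depends only on the marked sign of that group. For at least one of the two values of this sign,
$$|\Lambda(f+F)|\ge j^{-2}\,2^{-(k-j)s}\,2^{-j(s-Q/p)}\,w_j(z)^{1/p}.$$
Because $k-j\le\sqrt j+1$, this inequality for a single group rules out \eqref{fail} for $f+F$ when $j$ is large. So $f+F$ satisfies \eqref{fail} with probability at most $2^{-j^2}$.

There are at most $Cj^Q2^{jQ}$ relevant points $z$. Fubini's theorem and Markov's inequality give
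$$\mathbb P(f+F\notin\mathcal U_j)\le Cj^Q\,2^{j(Q+1)}\,2^{-j^2}.$$
Thus, almost surely, $f+F\in\mathcal U_j$ for all large $j$, and so $f+F\in\mathcal R$.
\end{proof}

\begin{cor}\label{compact}
Let $L\subset G$ be compact, with $0\le\dim_HL\le t\le Q$. A generic $f$ satisfies $h_f\le H(t)$ on $L$. Under {\rm(T)}, it also satisfies $h_{f|gK}\le H(t)$ on $L\cap gK$, for $g=0$ and for almost every $g$.
\end{cor}

\begin{proof}
Let $t<t'\le Q+1$. The set $\pi^{-1}L$ is compact, and $c_{t'}(\pi^{-1}L)=0$ by \eqref{content}. So it has finite covers $\mathcal C_n$, by cylinders that meet it, such that $\sum_{I\in\mathcal C_n}|I|^{t'}\le1$ and such that the sets $J_n$ of generations used satisfy $\min J_{n+1}>\max J_n$. Put $w_j(z)=2^{-jt'}$ if $I_{j,z}$ belongs to some $\mathcal C_n$, and $w_j(z)=0$ otherwise. If $\min J_1$ is large, $w_j$ vanishes outside $B(0,j)$. Every $\omega\in\pi^{-1}L$ satisfies \eqref{weight} with $t'$, whatever the infinite set $\cN$. Apply Proposition \ref{saturation}, and let $t'$ decrease to $t$ along a sequence.
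\end{proof}

\subsection{An increasing family of subsets}\label{ssfamily}

The next lemma is a tree version of the Besicovitch theorem on subsets of finite measure. Increasing families of this kind are known to exist in compact subsets of $\R^n$, by a result of Bayart quoted in \cite[\S2]{BH}.

\begin{lemma}\label{family}
Let $L\subset\Sigma$ be compact, with $c_{d'}(L)=c>0$. There are compact sets $L_t\subset L$, indexed by the rationals $t\in(0,d')$ and increasing with $t$, such that $c_t(L_t)\ge c$ and $\dim_H\pi L_t\le t$.
\end{lemma}

\begin{proof}
We first show that a compact set with $c_t\ge c$ has a compact subset $L'$ with $c_t(L')\ge c$ and $\dim_H\pi L'\le t$. Since cylinders are open, the condition $c_t\ge c$ passes to the intersection of a chain of compact sets. By Zorn's lemma there is a minimal compact subset $L'$ with $c_t(L')\ge c$. Let $m$ be a $t$-Frostman measure of mass $c$ on $L'$.

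We claim that $c_t(L'\cap I)\le m(I)$ for every cylinder $I$. Otherwise, a small enough cylinder $I'\subset I$ that meets $L'$ satisfies $c_t((L'\cap I)\setminus I')\ge m(I)$. Replace the restriction of $m$ to $I$ by a $t$-Frostman measure of the same mass on $(L'\cap I)\setminus I'$. The result is a $t$-Frostman measure of mass $c$ on $L'\setminus I'$, which contradicts minimality. Summing the claim over $I\in\cD_j$, we find a cover of $L'$ by cylinders of generation at least $j$ with $\sum|I|^t\le c+1$. As $j$ is arbitrary, $\dim_H\pi L'\le t$.

Now enumerate the rationals of $(0,d')$, and set $L_0=\emptyset$, $L_{d'}=L$. When the turn of $t$ comes, let $t^-<t<t^+$ be the nearest indices already treated. We have $c_t(L_{t^+})\ge c_{t^+}(L_{t^+})\ge c$. Choose $L'\subset L_{t^+}$ as above, and put $L_t=L'\cup L_{t^-}$.
\end{proof}

\subsection{Proof of Theorems \ref{thfixed} and \ref{thgroup}(2)}

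Apply Corollary \ref{compact} to countably many compact sets whose union is $K$. With Theorem \ref{thgroup}(1), this gives $H(0)\le h_f\le H(d)$ on $K$ for generic $f$, which is assertion (1). The corollary applied to one point of $K$ settles the case $t=0$ of assertion (2).

For $t>0$, the set $\{h_f<H(t)\}$ is a countable union of sets of dimension less than $t$, so it is $\cH^t$-null. In view of the upper bound, it is enough to prove that
\begin{equation}\label{positive}
\cH^t\big(E_f^\le(H(t))\cap K\big)>0 .
\end{equation}
If $t=d$ and $\cH^d(K)>0$, this follows from (1).

Now let $0<d'<d$. By \eqref{content}, some compact set $L\subset\pi^{-1}K$ has $c_{d'}(L)=c>0$. Take the family given by Lemma \ref{family}. By Corollary \ref{compact}, a generic $f$ satisfies $h_f\le H(t')$ on $\pi L_{t'}$ for every rational $t'\in(0,d')$. For real $t\in(0,d')$, the set $L^*=\bigcap_{t'>t}L_{t'}$ is the intersection of a chain of compact sets with $c_t\ge c$. So $\cH^t(\pi L^*)>0$, and $h_f\le H(t)$ on $\pi L^*\subset K$. This is \eqref{positive}. Letting $d'$ increase to $d$ along a sequence proves Theorem \ref{thfixed}.

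Theorem \ref{thgroup}(2) is the case $K=G$. \qed

\section{Generic functions on almost every translate}\label{sectranslate}

The lower bound in Theorem \ref{thmain} rests on the following statement.

\begin{prop}\label{lower}
Let $(t,\gamma_0)$ be admissible for $K$. For generic $f$ and almost every $g$,
$$\forall\gamma\in[0,\gamma_0],\qquad\dim_H\big(E_f(s-\gamma/p)\cap gK\big)\ge t .$$
\end{prop}

We select cylinders at random, as for a limsup random fractal \cite{KPX}, and move a measure onto them while controlling its energy. Energy methods are classical for percolation on trees \cite{LP} and for limsup sets \cite{PR}. Two further ingredients are needed here. A stopping time finds, near each point, a scale at which $K$ is large. A second term in the energy keeps the measure away from the points whose exponent is too small.

\subsection{An energy norm}

Fix $\mu$ satisfying \eqref{frost} and \eqref{adm} for $(t,\gamma_0)$, and let $K_0$ be its support. For $g\in G$, let $m=m_g$ be the image of $\mu$ under $x\mapsto\sigma(gx)$. It is carried by the compact set $\pi^{-1}(gK_0)$, and $m_g(I)$ is a Borel function of $g$. For $\omega=\sigma(gx)$,
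\begin{equation}\label{lift}
m(I_i(\omega))\le\mu(B(x,2^{2-i}))\le C2^{-it}.
\end{equation}
For $\gamma\ge0$ and a signed measure $\nu$ that vanishes on the $m$-null cylinders, define
$$\|\nu\|_\gamma^2=\sum_{i\ge1}\frac1{i^2}\sum_{I\in\cD_i,\ m(I)>0}\kappa_\gamma(I)\,\nu(I)^2,\qquad\kappa_\gamma(I)=\frac1{|I|^t}+\frac{|I|^\gamma}{m(I)}.$$
This norm is nonincreasing in $\gamma$. Since $\kappa_\gamma(I)m(I)\le C$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{L2}
\|\theta m\|_\gamma\le C\|\theta\|_{L^2(m)}.
\end{equation}
In particular $0<\|m\|_\gamma<\infty$.

By a \emph{step function} we mean a finite combination of indicators of cylinders with nonnegative rational coefficients. For each step function $\Theta$ there is a constant $C_\Theta$, depending also on $g$ and $\gamma$, with
\begin{equation}\label{mult}
\|\Theta\nu\|_\gamma\le C_\Theta\|\nu\|_\gamma .
\end{equation}
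Indeed, let $\Theta$ be constant on the cylinders of generation $j$. In generations $i\ge j$ we have $|(\Theta\nu)(I)|\le\|\Theta\|_\infty|\nu(I)|$. Only finitely many earlier cylinders have $m(I)>0$, and for each of them $(\Theta\nu)(I)$ is a fixed finite combination of the $\nu(I')$, $I'\in\cD_j$.

\subsection{Approximation on randomly selected cylinders}

Attach to the cylinders independent random variables $U_I$, uniform on $(0,1)$. Let $A_\gamma(n,n')$ be the union of the cylinders $I$ of generation between $n$ and $n'$ such that $U_I\le|I|^\gamma$. It is a union of cylinders of generation $n'$, so it is open and closed. Define
$$\Delta_\gamma(n,n',g)=\inf\big\{\|\theta m_g-m_g\|_\gamma:\ \theta\text{ a step function vanishing outside }A_\gamma(n,n')\big\}.$$
There are countably many step functions, so $\Delta_\gamma$ is jointly measurable in $g$ and $(U_I)$. By \eqref{L2} and density, the infimum does not change if we allow all bounded nonnegative Borel functions that vanish outside $A_\gamma(n,n')$.

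\begin{lemma}\label{approx}
Fix $g\in G$, $n\ge1$ and $0<\gamma<\gamma_0$. Almost surely, $\Delta_\gamma(n,n',g)\to0$ as $n'\to\infty$.
\end{lemma}

\begin{proof}
We write $I_i$ for $I_i(\omega)$. Let
$$a_j(\omega)=2^{j\gamma}\sup_{i\ge j}2^{it}m(I_i).$$
By \eqref{lift}, $a_j(\sigma(gx))\le4^t2^{j\gamma}M^t_{2^{2-j}}\mu(x)$. Since $\gamma<\gamma_0$, condition \eqref{adm} gives $\liminf_ja_j=0$ for $m$-almost every $\omega$. For $0<\ep<1$, let $\tau(\omega)$ be the first $j\ge1$ with $a_j(\omega)\le\ep$. Almost everywhere, $\tau$ is finite, and $\tau\to\infty$ as $\ep\to0$ because every $a_j$ is positive.

We claim that
\begin{equation}\label{record}
2^{\tau\gamma}m(I_\tau)\le2^{i\gamma}m(I_i)\qquad\text{for }1\le i<\tau .
\end{equation}
Indeed, $a_i>\ep$, so $2^{i\gamma+lt}m(I_l)>\ep$ for some $l\ge i$. We must have $l<\tau$, since otherwise $a_\tau>\ep$. Therefore
$$2^{i\gamma+\tau t}m(I_i)\ge2^{i\gamma+lt}m(I_l)>\ep\ge2^{\tau\gamma+\tau t}m(I_\tau),$$
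which proves \eqref{record}.

Let $T=\{n\le\tau\le n'\}$, and define
$$\theta(\omega)=\one_T(\omega)\,2^{\tau\gamma}\,\one\{U_{I_\tau}\le2^{-\tau\gamma}\}.$$
This function is bounded, vanishes outside $A_\gamma(n,n')$, and has expectation $\one_T(\omega)$. The variables $\theta(\omega)$ and $\theta(\omega')$ are independent unless $\omega'\in I_{\tau(\omega)}(\omega)$, and their covariance is always at most $2^{\tau(\omega)\gamma}$. So, for $I\in\cD_i$,
$$\operatorname{Var}\big((\theta m)(I)\big)\le\int_I2^{\tau\gamma}\,m(I_{\max(i,\tau)})\,dm .$$
It follows that
$$\mathbb E\,\|\theta m-\one_Tm\|_\gamma^2\le R(\ep):=\sum_{i\ge1}\frac1{i^2}\int(v_i'+v_i'')\,dm,$$
where
$$v_i'=2^{it+\tau\gamma}\,m(I_{\max(i,\tau)}),\qquad v_i''=2^{(\tau-i)\gamma}\,\frac{m(I_{\max(i,\tau)})}{m(I_i)}.$$
We have $v_i'\le a_\tau\le\ep$. We also have $v_i''\le1$: this is clear for $i\ge\tau$, and it is \eqref{record} for $i<\tau$. Moreover $v_i''\le\ep/m(I_i)$ when $i<\tau$, so $v_i''\to0$ almost everywhere as $\ep\to0$. By dominated convergence, $R(\ep)\to0$.

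Using \eqref{L2} for $(1-\one_T)m$, we obtain
$$\limsup_{n'\to\infty}\ \mathbb E\,\Delta_\gamma(n,n',g)^2\le2R(\ep)+C\,m(\tau<n).$$
The right side tends to $0$ with $\ep$. Since $\Delta_\gamma(n,n',g)$ is nonincreasing in $n'$, it tends to $0$ almost surely.
\end{proof}

\subsection{Proof of Proposition \ref{lower}}

\noindent\emph{Step 1: the generic set.}
For $z\in Z_j\cap B(0,j)$, let
$$w_j(z)=c\,j^{-Q-3}\min\big(1,\,2^{-jQ}/U_{I_{j,z}}\big),$$
and let $w_j(z)=0$ for the other $z$. The minimum has expectation at most $Cj2^{-jQ}$, and there are at most $Cj^Q2^{jQ}$ such points. Hence $\sum_{j,z}w_j(z)$ is almost surely finite.

By Lemma \ref{approx} and Fubini's theorem, we can fix values of the $U_I$ for which this sum is finite and for which, for almost every $g$, $\lim_{n'}\Delta_\gamma(n,n',g)=0$ for all $n$ and all rational $\gamma\in(0,\gamma_0)$. Choose $c>0$ so that the sum is at most $1$.

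Enumerate the rationals of $(0,\gamma_0)$, and fix a probability measure equivalent to $\ell$. For each $n$, choose $n'\ge n$ such that, outside a set of $g$ of probability at most $2^{-n}$, we have $\Delta_\gamma(n,n',g)\le1/n$ for the first $n$ rationals. Let $J_n=\{n,\dots,n'\}$. By the Borel--Cantelli lemma, almost every $g$ satisfies
\begin{equation}\label{good1}
\lim_{n\to\infty}\Delta_\gamma(n,n',g)=0\qquad\text{for all rational }\gamma\in(0,\gamma_0).
\end{equation}

Let $f$ be generic, so that it satisfies Proposition \ref{saturation} for these data, with an infinite set $\cN$. By Corollary \ref{compact} applied to closed balls, we may also assume that $h_f\le s$ everywhere. By Fubini's theorem and \eqref{volume},
$$\int_G\mu\big(g^{-1}V_j(\gamma')\big)\,dg=\ell(V_j(\gamma'))\le C2^{-j\gamma'}.$$
Hence almost every $g$ satisfies
\begin{equation}\label{good2}
\mu\big(g^{-1}V_j(\gamma')\big)=O(j^22^{-j\gamma'})\qquad\text{for all rational }\gamma'>0 .
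\end{equation}
Fix $g$ with \eqref{good1} and \eqref{good2}. Only now do we fix a real number $\gamma\in[0,\gamma_0]$.

\smallskip\noindent\emph{Step 2: a measure on the singular points.}
We construct a measure $\nu$ on $\pi^{-1}(gK_0)$ such that
\begin{equation}\label{nu}
0<\|\nu\|_\gamma<\infty,\qquad h_f(\pi\omega)\le s-\gamma/p\quad\text{for $\nu$-almost every }\omega .
\end{equation}
If $\gamma=0$, take $\nu=m$. Otherwise, choose rationals $\gamma_k\in(0,\gamma)$ that increase to $\gamma$. Start from $\Theta_0=1$. By \eqref{good1}, \eqref{mult} and the inequality $\|\cdot\|_\gamma\le\|\cdot\|_{\gamma_k}$, we can choose inductively increasing integers $n_k\in\cN$, and step functions $\theta_k$ vanishing outside $A_k=A_{\gamma_k}(n_k,n_k')$, such that $\Theta_k=\Theta_{k-1}\theta_k$ satisfies
$$\|\Theta_km-\Theta_{k-1}m\|_\gamma=\|\Theta_{k-1}(\theta_km-m)\|_\gamma\le2^{-k-1}\|m\|_\gamma .$$
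Then $\nu(I)=\lim_k(\Theta_km)(I)$ exists for every cylinder. These numbers are nonnegative and additive, so they define a Borel measure $\nu$. It vanishes on the $m$-null cylinders, and $\|\nu-m\|_\gamma\le\|m\|_\gamma/2$. This gives the first half of \eqref{nu}.

The measure $\nu$ vanishes on every cylinder that misses one of the closed sets $\pi^{-1}(gK_0),A_1,A_2,\dots$, so it is carried by their intersection. Let $\omega$ belong to this intersection. For each large $k$ there is $j\in J_{n_k}$ with $U_{I_j(\omega)}\le2^{-j\gamma_k}$ and $\omega_j\in B(0,j)$. Since $\gamma_k\le Q$ by \eqref{necessary},
$$w_j(\omega_j)\ge c\,j^{-Q-3}\,2^{-j(Q-\gamma_k)}.$$
Proposition \ref{saturation} gives $h_f(\pi\omega)\le H(Q-\gamma)=s-\gamma/p$.

\smallskip\noindent\emph{Step 3: the exponent is exact.}
Let $\gamma'>\gamma$ be rational. Let $\mathcal B_j$ be the set of the $I\in\cD_j$ such that $m(I)>0$ and $\pi I$ meets $Y_j(\gamma')$. For these cylinders $\pi I\subset V_j(\gamma')$, so $\sum_{\mathcal B_j}m(I)\le Cj^22^{-j\gamma'}$ by \eqref{good2}. The second term of $\kappa_\gamma$ now gives
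$$\sum_{I\in\mathcal B_j}\nu(I)\le\Big(\sum_{I\in\mathcal B_j}m(I)\Big)^{1/2}\Big(\sum_{I\in\mathcal B_j}\frac{\nu(I)^2}{m(I)}\Big)^{1/2}\le Cj^2\,2^{-j(\gamma'-\gamma)/2}\,\|\nu\|_\gamma .$$
This is summable. By \eqref{often}, $h_f(\pi\omega)\ge s-\gamma'/p$ for $\nu$-almost every $\omega$. Letting $\gamma'$ decrease to $\gamma$, we find that $\pi\omega\in E_f(s-\gamma/p)\cap gK$ for $\nu$-almost every $\omega$.

\smallskip\noindent\emph{Step 4: the dimension.}
This set is therefore nonempty, which is enough if $t=0$. The first term of $\kappa_\gamma$ gives
$$\int\sum_{i\ge1}i^{-2}\,2^{it}\,\nu(I_i(\omega))\,d\nu(\omega)<\infty .$$
So there is a set $\Sigma'$ with $\nu(\Sigma')>0$ and $\pi\Sigma'\subset E_f(s-\gamma/p)\cap gK$, on which $\nu(I_i(\omega))\le Ci^22^{-it}$ for all $i$. For $0<t'<t$, every cylinder that meets $\Sigma'$ satisfies $\nu(I)\le C'|I|^{t'}$. Hence $c_{t'}(\Sigma')>0$, and \eqref{content} concludes the proof. \qed

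\subsection{Proof of Theorems \ref{thmain}(2) and \ref{thtrace}}

Let $\gamma_0\ge0$ be rational or equal to $\dim_PK$, with $D_K(\gamma_0)\ge0$. Apply Proposition \ref{lower} to a sequence of admissible pairs $(t,\gamma_0)$ with $t\to D_K(\gamma_0)$. In all, this involves countably many pairs. So, for generic $f$ and almost every $g$,
$$\dim_H\big(E_f(s-\gamma/p)\cap gK\big)\ge D_K(\gamma_0)$$
for all these $\gamma_0$ and all $\gamma\in[0,\gamma_0]$. If $\gamma<\dim_PK$, let $\gamma_0$ decrease to $\gamma$ and use the continuity of $D_K$. If $\gamma=\dim_PK$ and $D_K(\gamma)=0$, take $\gamma_0=\gamma$. In the remaining cases $D_K(\gamma)=-\infty$. With the upper bound, this proves Theorem \ref{thmain}(2).

Now assume (T). We have $h_f\le h_{f|S}$ on any set $S$. So all the upper bounds for the dimensions, and all the lower bounds for the exponents, pass to the traces. In the proofs of Theorem \ref{thfixed} and Proposition \ref{lower}, upper bounds for the exponents were needed only at points of $K$ and of $gK$ respectively. They all came from Proposition \ref{saturation} or Corollary \ref{compact}. Using the second statement of each, the same proofs apply to $h_{f|K}$, and to $h_{f|gK}$ for almost every $g$. The last assertion of Theorem \ref{thtrace} is Corollary \ref{compact} for closed balls, with $t=Q$. \qed

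\section{Examples and open problems}\label{secex}

\subsection{Sets with a prescribed profile: Theorem \ref{thprofile}(2)}

First let $0\le a\le a'\le1$. Choose $e_j\in\{a,a'\}$, constant on blocks so long that the averages $(e_1+\dots+e_j)/j$ have lower limit $a$ and upper limit $a'$. Let $k(j)=\lfloor e_1+\dots+e_j\rfloor$ and
$$K(a,a')=\Big\{\sum_{j:\,k(j)>k(j-1)}x_j2^{-j}\ :\ x_j\in\{0,1\}\Big\}.$$
This compact set is covered by $2^{k(j)}$ intervals of length $2^{-j}$. So its Hausdorff dimension is at most $a$ and its packing dimension at most $a'$. Independent uniform digits define a measure with $\mu(B(x,2^{-j}))\le C2^{-k(j)}$. Since $k(i)-ai\ge k(j)-aj-1$ for $i\ge j$, we get $M^a_{2^{-j}}\mu\le C2^{aj-k(j)}$. Thus $(a,a'-a)$ is admissible. By \eqref{necessary} and \eqref{slide}, the profile of $K(a,a')$ equals $\min(a,a'-\gamma)$ on $[0,a']$, and $-\infty$ beyond.

Now let $D$ be the given function, and let $(\gamma_n)$ be a dense sequence in $[0,b]$ that contains $b$. Put $a_n=D(\gamma_n)$ and $a'_n=a_n+\gamma_n\le b$, and consider the compact set
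$$K=\{0\}\cup\bigcup_{n\ge1}2^{-n}\big(1+K(a_n,a_n')\big).$$
The profile is invariant under similarities. The profile of a countable union is the supremum of the profiles, since \eqref{adm} survives the restriction of $\mu$ to a piece of positive measure. As $D$ is nonincreasing and $1$-Lipschitz, $\min(a_n,a_n'-\gamma)\le D(\gamma)$ for all $n$, so $D_K\le D$. Finally, $D_K(\gamma)\ge D(\gamma_n)$ whenever $\gamma_n\ge\gamma$, so $D_K=D$. \qed

\subsection{Affine traces in the Heisenberg group}\label{ssheis}

Let $G=\R^3$ with the law $(x,y,z)(x',y',z')=(x+x',y+y',z+z'+2(yx'-xy'))$ and the weights $1,1,2$. A line is horizontal if it is a left translate of a line through $0$ in the plane $\{z=0\}$.

\begin{cor}
Let $s>4/p$, and let $K$ be a horizontal line $(d=1)$, any other affine line $(d=2)$, or an affine plane $(d=3)$. For generic $f\in X$, the spectrum of the trace $f|_K$ is
$$h\mapsto p(h-s)+4\quad\text{on }\ [s-4/p,\ s-(4-d)/p],$$
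and for almost every $g$ the spectrum of the trace $f|_{gK}$ is
$$h\mapsto p(h-s)+d\quad\text{on }\ [s-d/p,\ s].$$
No other exponents occur.
\end{cor}

\begin{proof}
The set $K$ is connected, hence uniformly perfect. By Theorems \ref{thprofile}(1) and \ref{thtrace}, it suffices to check that $\dim_PK\le d$ and $\cH^d(K)>0$.

After a left translation, a line is a one-parameter subgroup. In terms of a linear parameter $a$, the distance on it is locally comparable to $|a-a'|$ if the line is horizontal, and to $|a-a'|^{1/2}$ otherwise. A vertical plane is a left translate of an abelian subgroup on which the distance is comparable to $|a-a'|+|z-z'|^{1/2}$. Any other plane is a left translate of $\{z=0\}$. There, in polar coordinates and locally away from the origin, the distance is comparable to $|\rho-\rho'|+|\vartheta-\vartheta'|^{1/2}$. In each case $K$ is, up to one point, a countable union of Ahlfors $d$-regular pieces.
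\end{proof}

\subsection{Open problems}

Theorem \ref{thfixed} shows that the null set of translations in Theorem \ref{thmain} cannot be removed in general. We do not know its Hausdorff dimension for a generic function.

Theorem \ref{thtrace} concerns continuous functions. In view of \cite{AMS}, it is natural to ask for which sets $K$ the traces on almost every translate still have the spectrum $D_K(p(s-h))$ when $(\dim_PK)/p<s\le Q/p$. We have also left aside the quasi-Banach range $\min(p,q)<1$.

\end{document}
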